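\documentclass[aps,prx,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\IR}{\mathrm{IR}}

\begin{document}

\title{Exact and exponentially local bijective renormalization of the $\phi^4$ field theory through its critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The RGFlow scheme of Zhao, Fogler, and You seeks a bijection that splits a lattice field into a coarse field and white noise. They solved it for a Gaussian chain and trained it for the planar $\phi^4$ theory on a $2\times2$ coarse lattice. We construct an exact solution for the interacting $\phi^4$ theory in every dimension $d\ge2$, at every quartic coupling and for every rescaling factor, with the decimated action as the coarse action. The generating map is exponentially local, uniformly in the volume and in the field, on an open set of couplings containing the whole critical line. We also determine what a vanishing loss implies when the coarse action is restricted to the $\phi^4$ form. No finite-range network attains zero loss on a large lattice. Maps whose range exceeds both correlation lengths attain it for arbitrary couplings, and so produce arbitrary exponents. A zero-loss map of shorter range must rescale the correlation length exactly.
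\end{abstract}

\maketitle

\section{Introduction}

A real-space renormalization group (RG) transformation replaces a lattice model by a model whose lattice constant is $b$ times larger. It is useful because the replacement is expected to be local even when the correlation length is infinite. Long-distance physics then passes unchanged to the coarse field, and critical exponents can be read from the flow of the couplings.

This locality cannot be taken for granted. Standard transformations of the Ising model fail to give a local coarse action at low temperature~\cite{EFS}. Proofs of locality at criticality cover special cases, such as two transformations of the planar Ising model~\cite{HK} and the weakly coupled $\phi^4$ theory in four dimensions~\cite{GK}.

Neural networks offer a way to search for RG transformations~\cite{KR,LW}. In RGFlow~\cite{ZFY}, an invertible network maps the fine field to a coarse field and independent Gaussian noise, and the coarse couplings are trained along with it. Zhao, Fogler, and You solved this problem for a Gaussian chain. For the planar $\phi^4$ theory they obtained an approximate critical line and the estimate $\nu=0.885\pm0.015$, against the expected $\nu=1$. Later coarse-to-fine flows sample much larger critical lattices~\cite{Singha,Has}, with locality supported by numerical evidence.

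The closest rigorous results are of three kinds. First, fine scales conditioned on coarse ones are known to be well behaved for Gaussian fields~\cite{WCRG}, and for filters that make the conditional action convex~\cite{Guth}. Second, the lattice $\phi^4$ measure is a Lipschitz image of a Gaussian measure strictly inside the symmetric phase, with a constant that diverges at the transition~\cite{BD,Shen,BBD}. Third, Masuki and Ashida~\cite{MA} bound the receptive field of an RG-based generative flow at all scales, assuming that the renormalized interactions are quasi-local.

Here we construct an exact local bijection for the critical $\phi^4$ theory with no assumption of convexity, weak coupling, or quasi-locality. We also find the precise range below which the RGFlow loss constrains the coupling flow. Section~\ref{sec:arch} defines the map. Section~\ref{sec:solv} shows that it solves the interacting model. Section~\ref{sec:flow} treats the critical line and the exponent $\nu$, and Sec.~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

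\section{Local RGFlow architecture}
\label{sec:arch}

Let $\Lambda$ be a periodic cubic lattice in $d\ge2$ dimensions whose side $L\ge3b$ is a multiple of the integer $b\ge2$. Let $\Lambda_b$ be the sublattice of spacing $b$. Distances $|x-y|$ are measured in the maximum norm and in fine lattice units. The fine field has the distribution $P_\UV\propto e^{-\mathcal S_\UV}$, where
\begin{equation}
\mathcal S_\UV[\phi]=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_x\Big(\frac r2\phi_x^2+\frac u4\phi_x^4\Big),\qquad \K=(u,r),\quad u>0 .
\label{action}
\end{equation}
The latent configuration $z=(\psi,\xi)$ consists of a coarse field $\psi$ on $\Lambda_b$, with distribution $P_\IR\propto e^{-\mathcal S_\IR}$, and independent standard Gaussians $\xi$ on the other sites. An RG map is a diffeomorphism $z=T(\phi)$, with generator $F=T^{-1}$. The loss of Ref.~\cite{ZFY} is
\begin{equation}
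\mathcal L=\E_z\|\nabla\mathcal E(z)\|_2^2,\qquad
\mathcal E(z)=\mathcal S_\IR[\psi]+\tfrac12\|\xi\|_2^2+\ln|\det DF(z)|-\mathcal S_\UV[F(z)] .
\label{loss}
\end{equation}
It vanishes exactly when $\mathcal E$ is constant, that is, when $F(z)$ has the distribution $P_\UV$.

We measure locality with the submultiplicative matrix norm
\begin{equation}
\|X\|_\mu=\max_x\sum_y|X_{xy}|\,e^{\mu|x-y|}.
\end{equation}
A family of RG maps, one for each $L$, is \emph{local with rate} $\mu>0$ if
\begin{equation}
\|DF(z)\|_\mu\le C(1+\|z\|_\infty)^p,\qquad \|DT(\phi)\|_\mu\le C(1+\|\phi\|_\infty)^p .
\label{local}
\end{equation}
Its range is $1/\mu$. Unless stated otherwise, constants $C,c,p$ are independent of $L$, of the sites, and of the field values. The polynomial factor leaves room for converting quartic tails into Gaussian ones.

For a family $P$ of field distributions, let $m(P)$ be the supremum of the $\kappa\ge0$ for which the two-point covariance is bounded in absolute value by $CL^pe^{-\kappa|x-y|}$. For the model~\eqref{action} we write $m(\K)$. Appendix~\ref{app:ineq} recalls why this is the usual inverse correlation length. The symmetric phase $\{m>0\}=\{r>r_c(u)\}$ is open, and its boundary is the critical line.

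Our map uses the model on a subset $\Omega\subset\Lambda$, with masses $r_x$ and an external field $h$:
\begin{equation}
\mathcal S_\Omega[\phi]=\sum_{x\in\Omega}\Big(\frac{2d+r_x}{2}\phi_x^2+\frac u4\phi_x^4-h_x\phi_x\Big)-\sum_{\langle xy\rangle\subset\Omega}\phi_x\phi_y .
\label{sub}
\end{equation}
We write $G_\Omega^r(x,y)$ for its two-point function at $r_x\equiv r$ and $h=0$, and $\N$ for the adjacency matrix. Given the values $\psi$ of $\phi$ on $\Lambda_b$, the field on $\Omega=\Lambda\setminus\Lambda_b$ follows Eq.~\eqref{sub} with $h=\N\psi$.

Let $M_s(k)$ be the expectation of $\phi$ in the model~\eqref{sub} with mass $r+s^2$ and external field $k$. The generator sets $\phi=\psi$ on $\Lambda_b$, and on $\Omega$ it solves
\begin{equation}
\frac{dw}{ds}=M_s(h+sw),\qquad w(0)=\xi,\qquad \phi|_\Omega=\lim_{s\to\infty}\frac{w(s)}{s}.
\label{ode}
\end{equation}
This is the heat-flow transport of Kim and Milman~\cite{KM}, equivalently the ideal flow-matching model~\cite{FM}, applied to the conditional distribution.

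As a check, take $d=1$, $b=2$, $u=0$, and $a=2+r$. Then $M_s(k)=k/(a+s^2)$ and $w=\xi\sqrt{1+s^2/a}+hs/a$. Hence $\phi=h/a+\xi/\sqrt a$, which is the solution of Ref.~\cite{ZFY} up to the normalization of $\psi$.

\section{A solvable interacting model}
\label{sec:solv}

Define
\begin{equation}
H=2d+1+4|r|+3\sqrt{(2d+3)u},\qquad \delta=b^{-d}H^{-db}.
\label{delta}
\end{equation}
The condition $r+\delta>r_c(u)$ defines an open set of couplings. It contains the symmetric phase, the critical line, and an adjacent part of the ordered phase.

\begin{theorem}\label{main}
Suppose that $r+\delta>r_c(u)$ and $0<\mu<m(u,r+\delta)$. Then the following hold for every $L$.

(a) Equation~\eqref{ode} defines an RG map with $\mathcal L=0$, where $P_\IR$ is the distribution of $\phi|_{\Lambda_b}$. The map commutes with $\phi\to-\phi$ and with all lattice symmetries preserving $\Lambda_b$.

(b) For all fields, $\|DF(z)\|_\mu\le C$ and $\|DT(\phi)\|_\mu\le C(1+\|\phi\|_\infty)$.

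(c) The coarse action is
\[
\mathcal S_\IR=\sum_{x\in\Lambda_b}\Big(\frac{2d+r}{2}\psi_x^2+\frac u4\psi_x^4\Big)-\mathcal W[\psi],\qquad \|D^2\mathcal W\|_\mu\le C .
\]
Moreover $m(P_\IR)=m(\K)$, so in coarse lattice units the correlation length is divided by exactly $b$.

(d) For each $R\ge1$ there is a rule $F^{(R)}_x$, independent of $L\ge2R+4$, that reads $z$ only within distance $R+1$ of $x$ and satisfies $\E_z|F_x-F_x^{(R)}|^2\le Ce^{-2\mu R}$.

(e) If $b_0<b$ divides $b$, there is also a zero-loss map obeying (b) from $\phi|_{\Lambda_{b_0}}$ to $\phi|_{\Lambda_b}$ and white noise. Thus for $r\ge r_c(u)$ the step with rescaling factor two can be repeated any number of times.
\end{theorem}

The rate is set by the correlation length at $r+\delta$, which is finite when $r=r_c$. Part (d) says that a single finite rule refines an exact coarse sample on arbitrarily large critical lattices, with an exponentially small error per site.

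The proof has two ingredients. The first shows that freezing a sparse sublattice suppresses correlations at least as much as a uniform increase of the mass.

\begin{lemma}\label{pin}
For all $u>0$ and all $r$, $G^r_{\Lambda\setminus\Lambda_b}(x,y)\le G_\Lambda^{r+\delta}(x,y)$. Also $G^r_\Lambda(x,y)\le H\,G^r_\Lambda(x,y')$ whenever $y$ and $y'$ are neighbors.
\end{lemma}

The second converts a zero-field correlation bound into a local bijection without any loss of rate.

\begin{lemma}\label{transport}
Let $A\subset\Omega\subset\Lambda$, $\mu\ge0$, and $\|G_\Omega^r\|_\mu\le\chi$. Let $\pi_h$ be the distribution of $\phi|_A$ in the model~\eqref{sub} with $r_x\equiv r$. There are diffeomorphisms $f_h$ of $\mathbb R^A$, depending smoothly on $h$, that carry white noise to $\pi_h$ and satisfy
\[
\|D_\xi f_h\|_\mu+\|D_hf_h\|_\mu\le C,\qquad
\|D_\phi f_h^{-1}\|_\mu+\|D_hf_h^{-1}\|_\mu\le C(1+\|\phi\|_\infty+\|h\|_\infty).
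\]
Here $C$ depends only on $d,r,u,\mu,\chi$. For $A=\Omega$, the map is given by Eq.~\eqref{ode}.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:pin} and~\ref{app:transport}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Omega=\Lambda\setminus\Lambda_b$. By Lemma~\ref{pin} and Eq.~\eqref{decay} below, $\|G_\Omega^r\|_\mu$ is bounded in $L$. Lemma~\ref{transport} with $h=\N\psi$ gives (a) and (b) for $A=\Omega$, and (e) for $A=\Lambda_{b_0}\setminus\Lambda_b$. The symmetries are inherited from Eq.~\eqref{ode}.

In (c), $\mathcal W$ is the logarithm of the partition function of~\eqref{sub} at $h=\N\psi$. By Eq.~\eqref{DSS}, its Hessian lies entrywise between $0$ and $\N G_\Omega^r\N$. The second part of Lemma~\ref{pin} moves both arguments of $G^r_\Lambda$ to nearby coarse sites at a bounded cost, so $m(P_\IR)=m(\K)$. Part (d) is proved at the end of Appendix~\ref{app:transport}.
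\end{proof}

For the case $d=b=2$ studied in Ref.~\cite{ZFY}, the rate can be made explicit. Let $r\ge-4$, and let $\gamma$ be the positive root of $(4+r)\gamma+\frac95u\gamma^2=1$. Appendix~\ref{app:pin} shows that the hypotheses of Theorem~\ref{main} can be replaced by
\begin{equation}
\gamma^2\,(6+2\cosh2\mu)<1 .
\label{explicit}
\end{equation}
At the fixed point $(u,r)=(2.13,-1.97)$ reported there, $\gamma<0.311$, and $\mu=0.7$ is allowed. At $(2,-2.22)$, which lies on the Monte Carlo critical line as fitted there, $\gamma<0.335$, and $\mu=0.45$ is allowed. The corresponding ranges are about $1.4$ and $2.2$ fine lattice spacings.

\section{Results for the coupling flow}
\label{sec:flow}

\subsection{Model}

To draw a flow diagram in the $(u,r)$ plane, Ref.~\cite{ZFY} requires $\mathcal S_\IR$ to have the form~\eqref{action} on the coarse lattice, with couplings $\K_\IR$. We call this the closed model. In fine lattice units it has $m(P_\IR)=m(\K_\IR)/b$.

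For the Gaussian chain, the closed model is solved by a kernel of size three. Nothing similar is possible in higher dimensions. Call $F$ a \emph{network of range} $R$ if it is a diffeomorphism on every sufficiently large rectangular torus, each $F_x$ reads $z$ within distance $R$ of $x$, and $\ln|\det DF|$ is a sum over cells of terms of range $R$. The same rules must be used in every cell and on every torus. Finite stacks of smooth convolutional RealNVP layers~\cite{NVP} with the periodicity of $\Lambda_b$ have this form.

\begin{theorem}\label{nogo}
In the closed model with $d\ge2$, every network of range $R$ has $\mathcal L>0$ for all $\K_\UV$, all $\K_\IR$, and all $L\ge L_0(R,b)$.
\end{theorem}

The proof is in Appendix~\ref{app:nogo}. Zero loss would force the two transfer operators to have the same spectrum, and the spectrum determines the number of sites in a cross section.

\subsection{Critical line and critical exponents}

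Once exponential tails are allowed, there is a sharp threshold. Call $P_\IR$ \emph{admissible} if increasing functions are positively correlated under it and $\E e^{c\psi_x^2}\le C$. Both the closed model and the coarse field of Theorem~\ref{main} are admissible (Appendix~\ref{app:ineq}).

\begin{theorem}\label{sharp}
(a) If $P_\IR$ is admissible and a family of zero-loss maps is local with rate $\mu$, then
\begin{equation}
\min\{m(P_\UV),\mu\}=\min\{m(P_\IR),\mu\}.
\label{rigid}
\end{equation}

(b) In the closed model, a zero-loss map with the symmetries of Theorem~\ref{main}(a) exists for every $L$ and every pair $\K_\UV,\K_\IR$. These maps are local with every rate
\[
0<\mu<\mu_*:=\min\{m(\K_\UV),\,m(\K_\IR)/b\}.
\]
If $m(\K_\IR)\ne b\,m(\K_\UV)$, no family of zero-loss maps has a rate larger than $\mu_*$.
\end{theorem}

\begin{proof}
(a) We use Newman's inequality~\cite{Newman}. Suppose increasing functions of a field $X$ are positively correlated, and $f,g$ have Lipschitz constants $\alpha_x,\beta_x$ in the variable $X_x$. Then
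\[
|\Cov(f,g)|\le\sum_{x,y}\alpha_x\beta_y\Cov(X_x,X_y),
\]
because $\sum\alpha_xX_x\pm f$ and $\sum\beta_xX_x\pm g$ are increasing.

Take $X=z$ and $Y=F(X)$. Adjoining independent noise preserves positive correlations and the value of $m$. Let $Y'$ be the result of clipping every $X_x$ to $[-L,L]$ before applying $F$. By Eq.~\eqref{local}, $Y'_x$ has Lipschitz constant at most $CL^pe^{-\mu|x-x'|}$ in $X_{x'}$. For $0\le\kappa<\min\{\mu,m(P_\IR)\}$, Newman's inequality and the triangle inequality give
\[
|\Cov(Y'_x,Y'_y)|\le CL^{p'}e^{-\kappa|x-y|}.
\]
The fields $Y$ and $Y'$ agree outside an event of probability at most $CL^de^{-cL^2}$. Both differ from $F(0)$ by at most $C(1+\|X\|_\infty)^{p+1}$. Their covariances therefore differ by at most $Ce^{-c'L^2}$, which is negligible because $|x-y|\le L$. Hence $m(P_\UV)\ge\min\{\mu,m(P_\IR)\}$. The same argument for $T$ gives $m(P_\IR)\ge\min\{\mu,m(P_\UV)\}$, and Eq.~\eqref{rigid} follows.

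(b) Apply Lemma~\ref{transport} with $h=0$ to the whole fine lattice and to the whole coarse lattice. This gives maps $f_\UV$ and $f_\IR$ from white noise to the two models. They exist for all couplings, since $\chi$ is finite at fixed $L$. The generator
\[
F(\psi,\xi)=f_\UV\big(f_\IR^{-1}(\psi),\xi\big)
\]
has zero loss. For $\mu<\mu_*$, Eq.~\eqref{decay} makes the constants independent of $L$, so Eq.~\eqref{local} holds with $p=1$. The last claim follows from (a).
\end{proof}

Thus the loss alone says nothing about $\K_\IR$ on a fixed lattice, including the $2\times2$ coarse lattice of Ref.~\cite{ZFY}. A flow found there is selected by the architecture and the optimizer. Exponential locality at an unspecified rate does not fix the exponent either. For any $\lambda>1$, the assignment
\[
(u,r)\mapsto\big(u,\ r_c+\lambda(r-r_c)\big)
\]
is realized by local zero-loss maps throughout the symmetric phase. Its apparent exponent $\ln b/\ln\lambda$ can be any positive number.

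Conversely, suppose a continuous flow $\K_\IR=\mathcal R(\K_\UV)$ is realized by zero-loss maps with rates $\mu(\K_\UV)>0$. By Eq.~\eqref{rigid}, $\mathcal R$ preserves the symmetric phase and its complement. By continuity it maps the true critical line into itself. Wherever $\mu(\K)>m(\K)$, we also have
\begin{equation}
m(\mathcal R(\K))=b\,m(\K).
\label{scaling}
\end{equation}
Suppose this applies along an orbit $\mathcal R(\K_{n+1})=\K_n$ in the symmetric phase that leaves a fixed point with relevant eigenvalue $\lambda$, so that $t_n=r_n-r_c(u_n)=\lambda^{-n+o(n)}$. Then $m(\K_n)=b^{-n}m(\K_0)$, and the true exponent along the orbit is
\begin{equation}
\nu=\lim_{n\to\infty}\frac{\ln m(\K_n)}{\ln t_n}=\frac{\ln b}{\ln\lambda}.
\end{equation}
The estimator of Ref.~\cite{ZFY} is therefore exact for zero-loss maps whose range is below the correlation length. This threshold cannot be improved: by (b), every $\K_\IR$ with $m(\K_\IR)\ge b\,m(\K_\UV)$ is reached at every rate $\mu<m(\K_\UV)$.

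\section{Conclusions}
\label{sec:concl}

We have extended the exact solution of RGFlow from the Gaussian chain to the interacting $\phi^4$ theory in any dimension and at any coupling, including the critical line. The solution rescales the correlation length exactly, and its generator and coarse action are exponentially local uniformly in the volume. We have also shown that the correlation length is the exact range separating zero-loss maps that must scale correctly from those that need not. This suggests training with a fixed bound on the weighted Jacobian norms and an enlarged family of coarse actions.

Several questions are not settled here. We have not computed $\nu$ or constructed a fixed-point action. Our constants deteriorate as $b$ grows, so we do not obtain the scale-uniform range that Ref.~\cite{MA} derives under its assumptions. Theorems~\ref{nogo} and~\ref{sharp} concern zero loss and give no error bar at small positive loss. Finally, we do not know whether the closed model has exact solutions with range below the correlation length. The solutions of Theorem~\ref{main} use the full decimated action.

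\appendix

\section{Correlation Inequalities and the Correlation Length}
\label{app:ineq}

We use four published facts about the model~\eqref{sub}, valid for arbitrary real masses.

\emph{Griffiths inequalities}~\cite{Ginibre,GJ}. At $h=0$, monomials have nonnegative expectations and nonnegative covariances. Their expectations therefore decrease when masses are raised or bonds are removed. The same inequalities hold for zero-field Ising ferromagnets.

\emph{FKG inequality}~\cite{GJ}. For every $h$, increasing functions are positively correlated.

\emph{Ding--Song--Sun inequality}~\cite{DSS}; see Refs.~\cite{BD,ABBD} for $\phi^4$ spins. For every $h$, with any pattern of signs,
\begin{equation}
0\le\Cov_h(\phi_x,\phi_y)\le\langle\phi_x\phi_y\rangle_{h=0}.
\label{DSS}
\end{equation}

\emph{Simon--Lieb inequality}~\cite{SL}. For $x\in B\subset\Omega$ and $y\in\Omega\setminus B$,
\begin{equation}
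G^r_\Omega(x,y)\le\sum_{j\in B,\ j'\in\Omega\setminus B,\ j\sim j'}G^r_B(x,j)\,G^r_\Omega(j',y).
\label{SL}
\end{equation}

On the torus, integration by parts shows that $g=G^r_\Lambda(x,x)$ obeys $rg+ug^2\le1$. Thus $G_\Lambda^r$ is bounded uniformly in $L$. Integrating Eq.~\eqref{DSS} twice gives $\langle e^{\theta\phi_x}\rangle\le e^{g\theta^2/2}$. With the FKG inequality, this proves that the model and its marginals are admissible.

Let $B_n$ be the cube of radius $n$, and let $\beta_n$ be the sum of $G^r_{B_n}(0,j)$ over the bonds $jj'$ leaving it. Iterating Eq.~\eqref{SL} gives $G^r_\Lambda(x,y)\le C\beta_n^{\lfloor|x-y|/(n+1)\rfloor}$. Conversely, comparison with a torus of side of order $n$ gives $\beta_n\le Cn^{p}e^{-\kappa n}$ for $\kappa<m(\K)$. Therefore
\begin{equation}
m(\K)=\max\Big\{0,\ \sup_n\frac{-\ln\beta_n}{n+1}\Big\},\qquad
\sup_L\|G^r_\Lambda\|_\mu<\infty\quad\text{for }0\le\mu<m(\K).
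\label{decay}
\end{equation}
The same argument on $\mathbb Z^d$ identifies $m$ with the infinite-volume decay rate. Each $\beta_n$ is continuous in $\K$ and decreasing in $r$. Hence $\{m>0\}$ is open and has the form $\{r>r_c(u)\}$. A bounded susceptibility makes $\sum_n\beta_n$ finite, so $r_c$ is also the point where the susceptibility diverges.

\section{A Frozen Sublattice Acts as a Mass}
\label{app:pin}

We compare the effects of two perturbations, following the strategy of Aizenman and Grimmett~\cite{AG}. Since the spins are unbounded, we replace their local modification argument by a moment estimate.

Take two independent copies $\phi,\phi'$ of the model~\eqref{sub} on $\Lambda$, with $h=0$ and masses $r_x\in[r,r+1]$. Use the standard duplicated variables~\cite{Ginibre,GJ} $t=(\phi+\phi')/\sqrt2$ and $q=(\phi-\phi')/\sqrt2$. With $a_x=2d+r_x$ and $\rho_x=(t_x^2+q_x^2)^{1/2}$, their action is
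\[
\mathcal S_2=\sum_x\Big[\frac{a_x}2\rho_x^2+\frac u8\big(t_x^4+6t_x^2q_x^2+q_x^4\big)\Big]-\sum_{\langle xy\rangle}(t_xt_y+q_xq_y).
\]
We claim that for every monomial $W$ in $t,q$ of degree at most three, and all neighbors $x,y$,
\begin{equation}
\E[Wt_y]\le H\,\E[Wt_x],\qquad \E[Wq_y]\le H\,\E[Wq_x].
\label{harnack}
\end{equation}

\emph{Step 1: conditioning on the moduli.} Let $\mathcal A$ denote the collection of all $|t_x|$ and $|q_x|$. Given $\mathcal A$, the signs of $t$ and the signs of $q$ form two independent zero-field Ising ferromagnets. Hence $\E[U|\mathcal A]\ge0$ for every monomial $U$. For an Ising bond $xy$ of strength $J$ and any spin product $\sigma_B$, the Griffiths inequalities give
\[
\langle\sigma_B\rangle\ge\langle\sigma_B\sigma_x\sigma_y\rangle\langle\sigma_x\sigma_y\rangle\ge\langle\sigma_B\sigma_x\sigma_y\rangle\tanh J .
\]
Taking $J=|t_xt_y|$ and using $J\coth J\le1+J$, we obtain
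\begin{equation}
\E[Ut_xt_y|\mathcal A]\le(1+|t_xt_y|)\,\E[U|\mathcal A],
\label{bond}
\end{equation}
and likewise for $q$.

\emph{Step 2: a moment bound.} Let $U$ have degree at most four and $\E U>0$. Then $[f]=\E[Uf]/\E U$ is a probability average on functions of $\mathcal A$. Integration by parts gives
\[
\E\big[U\,(t_x\partial_{t_x}+q_x\partial_{q_x})\mathcal S_2\big]\le6\,\E U .
\]
Use Eq.~\eqref{bond}, $t^4+6t^2q^2+q^4\ge\rho^4$, and $|t_xt_y|+|q_xq_y|\le\rho_x\rho_y$. The result is
\[
a_x[\rho_x^2]+\frac u2[\rho_x^4]\le6+4d+\sum_{y\sim x}[\rho_x\rho_y].
\]
Choose $x$ to maximize $[\rho_x^2]$, and call the maximum $X$. The Cauchy--Schwarz inequality gives $rX+uX^2/2\le6+4d$, so
\begin{equation}
uX\le2|r|+2\sqrt{(2d+3)u}.
\label{moment}
\end{equation}

\emph{Step 3: proof of the claim.} Integration by parts in $t_x$ gives
\[
\sum_{y\sim x}\E[Wt_y]=\E\Big[Wt_x\Big(a_x+\frac u2(t_x^2+3q_x^2)\Big)\Big]-\E[\partial_{t_x}W].
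\]
All terms on the left are nonnegative, as is $\E[\partial_{t_x}W]$. By Eq.~\eqref{moment} with $U=Wt_x$, the right side is at most
\[
(a_x+\tfrac32uX)\,\E[Wt_x]\le H\,\E[Wt_x].
\]
If $\E U=0$, then $\E[U|\mathcal A]=0$ and the bound still holds. This proves Eq.~\eqref{harnack} for $t$, and the case of $q$ is symmetric. Taking $W$ to be a single variable $t_j$ gives the second assertion of Lemma~\ref{pin}.

\emph{Step 4: interpolation.} Fix $x,y$, and put
\[
I(j)=\Cov(\phi_x\phi_y,\phi_j^2)=\E[(t_xq_y+q_xt_y)\,t_jq_j]\ge0 .
\]
Two applications of Eq.~\eqref{harnack} give $I(j)\le H^2I(j')$ for neighbors $j,j'$. Partition $\Lambda$ into cells of $b^d$ sites, each site lying within $db/2$ steps of the coarse site of its cell. Then
\[
\delta\sum_{j\in\Lambda}I(j)\le\sum_{j\in\Lambda_b}I(j).
\]
For $0\le\theta\le1$, take the masses $r_j=r+(1-\theta)\delta+\theta\,\mathbf 1_{j\in\Lambda_b}$, which lie in $[r,r+1]$. Along this path,
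\[
\frac{d}{d\theta}\langle\phi_x\phi_y\rangle=\frac12\Big(\delta\sum_{j\in\Lambda}I(j)-\sum_{j\in\Lambda_b}I(j)\Big)\le0 .
\]
At $\theta=0$ the correlation is $G_\Lambda^{r+\delta}(x,y)$. At $\theta=1$, removing the bonds that touch $\Lambda_b$ lowers it to $G^r_{\Lambda\setminus\Lambda_b}(x,y)$. This proves Lemma~\ref{pin}. \qed

\emph{Proof of criterion~\eqref{explicit}.} The proof of Theorem~\ref{main} uses its hypotheses only to bound $\|G^r_\Omega\|_\mu$, so it suffices to bound this norm. For $r\ge-4$, the one-site density is symmetric and unimodal, hence a mixture of centered uniform densities. Its variance $\gamma_0$ therefore satisfies $\langle\phi^4\rangle\ge\frac95\gamma_0^2$. Since $(4+r)\gamma_0+u\langle\phi^4\rangle=1$, we have $\gamma_0\le\gamma$. Equation~\eqref{SL} with $B=\{x\}$ gives, entrywise,
\[
G^r_\Omega\le C\mathbf 1+\gamma\,\N_\Omega G^r_\Omega,
\]
where $\mathbf 1$ is the identity and $\N_\Omega$ is the adjacency matrix of $\Omega$.

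Choose $\mu'>\mu$ still satisfying Eq.~\eqref{explicit}, and put $\omega=(6+2\cosh2\mu')^{1/2}$. On $\mathbb Z^2\setminus(2\mathbb Z)^2$, the adjacency matrix has the positive eigenfunction $c_xe^{\mu'x_1}$ with eigenvalue $\omega$. Here $c_x$ equals $1$, $2\cosh(\mu')/\omega$, and $2/\omega$ on sites of parity (odd, odd), (even, odd), and (odd, even), respectively. By lattice symmetry, at most $C\omega^ne^{-\mu'|x-y|}$ walks of $n$ steps join $x$ to $y$. Thus $\|\N_\Omega^n\|_\mu\le C\omega^n$ on every torus, and $\|G^r_\Omega\|_\mu\le C\sum_n(\gamma\omega)^n<\infty$. \qed

\section{Locality of the Transport Map}
\label{app:transport}

The use of Eq.~\eqref{DSS} along a flow of increasing mass is due to Bauerschmidt and Dagallier~\cite{BD}, and its use for Lipschitz transport appears in Refs.~\cite{Shen,BBD}. We need, in addition, spatial decay, the dependence on $h$, and a bound on the inverse. Matrix inequalities below are entrywise.

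\emph{Step 1: covariance bounds.} Let $\Pi$ be the projection onto $A$. Let $\langle\cdot\rangle_{s,k}$ refer to the model~\eqref{sub} with masses $r+s^2\mathbf 1_{x\in A}$ and external field $k$. Denote its mean by $M_s(k)$ and its covariance matrix by $\Sigma_s(k)$, and put $\Gamma_s=\Sigma_s(0)$. Then $0\le\Sigma_s(k)\le\Gamma_s\le G^r_\Omega$.

Put $a=2d+r+s^2$. Integrate by parts at a site $x\in A$ in zero field, and discard the nonnegative term $u\langle\phi_x^3\phi_y\rangle$. This gives the first of the following bounds, and the second is its transpose:
\[
a\,\Pi\Gamma_s\le\Pi(\mathbf 1+\N\Gamma_s),\qquad a\,\Gamma_s\Pi\le(\mathbf 1+\Gamma_s\N)\Pi .
\]
For $a>0$, substitution gives $\Pi\Gamma_s\Pi\le a^{-1}\Pi+a^{-2}\Pi\N(\mathbf 1+G_\Omega^r\N)\Pi$. Hence there are $s_0\ge1$ and a fixed matrix $E\ge0$ with $\|E\|_\mu\le C$ such that
\begin{align}
\|\Pi\Gamma_s\|_\mu+\|\Gamma_s\Pi\|_\mu&\le C/(1+s^2)&&(s\ge0),\label{G1}\\
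\Pi\Gamma_s\Pi&\le s^{-2}\Pi+s^{-4}E&&(s\ge s_0).\label{G2}
\end{align}
In particular, for $0\le s_1\le s_2$,
\begin{equation}
\exp\int_{s_1}^{s_2}s\,\|\Pi\Gamma_s\Pi\|_\mu\,ds\le C\,\frac{1+s_2}{1+s_1}.
\label{gron}
\end{equation}

\emph{Step 2: the generator.} Solve $dw/ds=\Pi M_s(h+sw)$ on $\mathbb R^A$, with $w(0)=\xi$. The velocity is smooth and globally Lipschitz on bounded intervals of $s$, so it generates diffeomorphisms.

Let $\phi$ follow Eq.~\eqref{sub}, and let $\xi'$ be independent white noise. The conditional distribution of $\phi$ given $s\phi|_A+\xi'=w$ is $\langle\cdot\rangle_{s,h+sw}$. The density of $s\phi|_A+\xi'$ therefore solves the continuity equation with our velocity. By uniqueness for that equation, $w(s)$ has this density.

The Jacobians $J=\partial w/\partial\xi$ and $Q=\partial w/\partial h$ satisfy
\[
J'=s\,\Pi\Sigma_s\Pi J,\qquad Q'=\Pi\Sigma_s+s\,\Pi\Sigma_s\Pi Q,\qquad J(0)=\Pi,\quad Q(0)=0 .
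\]
Gronwall's inequality with Eqs.~\eqref{G1} and~\eqref{gron} gives $\|J\|_\mu+\|Q\|_\mu\le C(1+s)$. Thus $v=w/s$ has bounded derivatives for $s\ge1$. It vanishes at $(\xi,h)=0$, so $\|v\|_\infty\le C(\|\xi\|_\infty+\|h\|_\infty)$.

In the variable $\tau=s^{-2}$, the equation reads
\begin{equation}
\frac{dv}{d\tau}=\frac{v-\Pi M_s(h+s^2v)}{2\tau}=-\frac12\nabla\ln p_\tau(v),
\label{heat}
\end{equation}
where $p_\tau$ is the convolution of $\pi_h$ with a Gaussian of variance $\tau$. The density $\pi_h$ is a positive Schwartz function depending smoothly on $h$. The velocity in Eq.~\eqref{heat} is therefore smooth in $(\tau,v,h)$ up to and including $\tau=0$, and the bounded trajectories extend to $\tau=0$.

Set $f_h(\xi)=v|_{\tau=0}$. This map is smooth, injective, and nonsingular, and it inherits the derivative bounds. Since $v(\tau)$ has density $p_\tau$, the output has density $\pi_h$.

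\emph{Step 3: the inverse.} Start Eq.~\eqref{heat} from any $v(0)\in\mathbb R^A$. Put $V=1+\|v(0)\|_\infty+\|h\|_\infty$ and $\tau_0=s_0^{-2}$, and consider $\tau\le\tau_0$. Averages in this step refer to $\langle\cdot\rangle_{s,h+s^2v}$.

Since $M_s(0)=0$, Eq.~\eqref{G1} and $\|\Gamma_s\|_\mu\le\chi$ give $\|M_s\|_\infty\le C(\|h\|_\infty+\|v\|_\infty)$. For $x\in A$, the variance of $\phi_x$ is at most $C\tau$ in every external field. Hence $\phi_x-\langle\phi_x\rangle$ is sub-Gaussian, and its $n$th absolute moment is at most $C_n\tau^{n/2}$.

Let $\mathcal S_\Omega$ be the action with mass $r$ and field $h$. Integration by parts gives, for $x\in A$,
\begin{equation}
\frac{dv_x}{d\tau}=\frac12\langle\partial_x\mathcal S_\Omega\rangle,\qquad
1-s^2(\Sigma_s)_{xx}=\Cov(\partial_x\mathcal S_\Omega,\phi_x).
\label{ibp}
\end{equation}
The first identity yields $\|dv/d\tau\|_\infty\le C(1+\|v\|_\infty+\|h\|_\infty)^3$. So the solution exists, with $\|v\|_\infty\le2V$, up to $\tau_1=c/V^2\le\tau_0$. From there the globally Lipschitz equation for $w$ continues it to $s=0$. Thus $f_h$ is onto.

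The Jacobian of the velocity~\eqref{heat} is $Y=(\Pi-s^2\Pi\Sigma_s\Pi)/(2\tau)$. By Eq.~\eqref{G2},
\[
|Y_{xy}|\le\tfrac12E_{xy}\quad(x\ne y),\qquad -\tfrac12E_{xx}\le Y_{xx}\le\frac1{2\tau}.
\]
For $\tau\le\tau_1$, the moment bounds give $|\Cov(\phi_x^3,\phi_x)|\le CV^2\tau$. By Eq.~\eqref{G1}, the linear terms of $\partial_x\mathcal S_\Omega$ have covariance $O(\tau)$ with $\phi_x$. The second identity in Eq.~\eqref{ibp} then gives $|Y_{xx}|\le CV^2$ on this interval. Consequently
\[
\int_0^{\tau_0}\|Y\|_\mu\,d\tau\le C+\frac12\ln\frac{\tau_0}{\tau_1}\le C'+\ln V .
\]
The remaining interval $0\le s\le s_0$ contributes a bounded factor to the Jacobian. Hence $\|D_\phi f_h^{-1}\|_\mu\le CV$. Finally, $D_hf_h^{-1}=-(D_\phi f_h^{-1})\,D_hf_h$. This proves Lemma~\ref{transport}. \qed

\emph{Proof of Theorem~\ref{main}(d).} The claim is trivial for $x\in\Lambda_b$. Otherwise take $A=\Omega$ and $B=\{y\in\Omega:|y-x|\le R\}$. Let $w^B$ solve Eq.~\eqref{ode} for the model on $B$, with the same $\xi$ and $h$ there. Define $F_x^{(R)}=\lim_{s\to\infty}w_x^B/s$. This rule has the stated range and does not depend on $L$.

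Conditioning on the field in $\Omega\setminus B$ adds to the model on $B$ the external field $\eta_y=\sum_{y'\in\Omega\setminus B,\,y'\sim y}\phi_{y'}$, supported on $|y-x|=R$. Equation~\eqref{DSS} and the Griffiths inequalities therefore give, componentwise on $B$,
\[
\Big|\frac{d}{ds}(w-w^B)\Big|\le\Gamma_s\Big(s\,|w-w^B|+\langle|\eta|\rangle_{s,h+sw}\Big).
\]
By Step 2, $\langle|\eta_y|\rangle_{s,h+sw}$ is distributed as a conditional expectation of $|\eta_y|$ with $\phi\sim P_\UV$. Its second moment is thus bounded. The quantity
\[
\epsilon(s)=\max_{y\in B}\,e^{\mu(R-|y-x|)}\big(\E_z|w_y-w^B_y|^2\big)^{1/2}
\]
satisfies $\epsilon(s)\le\int_0^s\|\Gamma_\sigma\|_\mu\,(\sigma\epsilon(\sigma)+C)\,d\sigma$. As for $Q$, this gives $\epsilon(s)\le C(1+s)$. Take $y=x$, divide by $s$, and apply Fatou's lemma as $s\to\infty$. \qed

\section{The Loss of a Finite-Range Network}
\label{app:nogo}

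For a network of range $R$, the function $\mathcal E$ in Eq.~\eqref{loss} is a sum over cells of translates of one finite-range function. Each derivative $\partial\mathcal E/\partial z_x$ is then a fixed function of the variables within a distance $R_1(R,b)$ of $x$.

Suppose $\mathcal L=0$ for one $L>2R_1+1$. These functions then vanish identically. On every larger rectangular torus, $\mathcal E$ therefore equals $\mathcal E(0)$, which is proportional to the number of cells. Changing variables in the partition function gives $Z_\UV=c^{\#\text{cells}}Z_\IR$ with one constant $c>0$.

Apply this to tori of size $L^{d-1}\times bn$. From now on $L$ is fixed, and constants may depend on it. In terms of transfer operators,
\[
\Tr\big(\mathcal T_\UV^{\,b}\big)^n=\Tr\big(c'\,\mathcal T_\IR\big)^n\qquad\text{for all large }n.
\]
Both operators are positive and of trace class, as shown below. Letting $n\to\infty$ and removing the leading eigenvalues in turn shows that $\mathcal T_\UV^{\,b}$ and $c'\mathcal T_\IR$ have the same nonzero eigenvalues, with multiplicity.

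A transfer operator for a cross section of $k$ sites has the kernel $g(\phi)\,e^{\phi\cdot\phi'}g(\phi')$ on $\mathbb R^k$. Here $g$ is continuous and positive, and $g\le Ce^{-c\|\phi\|_2^4}$. Expanding the exponential in multi-indices $\alpha$ gives
\[
\mathcal T=\sum_\alpha|e_\alpha\rangle\langle e_\alpha|,\qquad e_\alpha=g\,\phi^\alpha/\sqrt{\alpha!}\,.
\]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. There are $n_j=\binom{j+k}{k}$ indices with $|\alpha|\le j$, so
\[
\lambda_{n_j+1}\le\sum_{|\alpha|>j}\|e_\alpha\|^2\le2^{-j}\int g^2e^{2\|\phi\|_2^2}\,d\phi .
\]

In the other direction, $\lambda_{n_j}$ is at least the smallest eigenvalue of the Gram matrix of $\{e_\alpha:|\alpha|\le j\}$. The coefficients of the Legendre polynomials grow at most exponentially with the degree. Expanding in their products shows that, for $j\ge1$, the coefficient vector of a polynomial of degree at most $j$ has norm at most $C^j$ times the norm of the polynomial in $L^2([-1,1]^k)$. Since $g$ is bounded below on this cube and $\alpha!\le j!$, we get
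\[
\lambda_{n_j}\ge C^{-j}/j!\,.
\]

As $n_j$ is of order $j^k$, the two bounds imply
\[
\lim_{i\to\infty}\frac{\ln\ln(1/\lambda_i)}{\ln i}=\frac1k .
\]
This limit is unchanged when the operator is raised to a fixed power or multiplied by a constant. Equality of the spectra thus requires $L^{d-1}=(L/b)^{d-1}$, which is false for $d\ge2$. This proves Theorem~\ref{nogo}. \qed

\end{document}
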